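\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\BB}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathscr N}
\newcommand{\LL}{\mathscr L}
\newcommand{\DD}{\mathscr D}
\newcommand{\B}{\mathscr B}
\newcommand{\card}{\operatorname{Card}}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\bigO}{\operatorname{O}}
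\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\lbar}{\overline\lambda}
\newcommand{\dem}{\noindent{\bf Proof. }}
\newcommand{\cqfd}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1. }}

\title{Unit fractions, Heegner points and the average number\\
of solutions of the Erd\H{o}s-Straus equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the number of solutions of $\frac4p=\frac1x+\frac1y+\frac1z$,
summed over the primes $p\le N$, has order $N(\ln N)^2$, as conjectured by
Elsholtz and Tao. We also give the exact dependence of this order of magnitude
on the numerator. As applications, we confirm a conjecture of Mond and Portier
on ternary Egyptian fractions with prime denominator, and we show that there
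are primes $p$ as large as $\exp(c\,m^{1/3})$ such that $\frac mp$ is not a sum
of three unit fractions.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $m$ and $n$ be positive integers, and let $\N_m(n)$ be the number of
ordered triples $(x,y,z)$ of positive integers such that
\begin{equation}\label{eq:ES}
\frac mn=\frac1x+\frac1y+\frac1z\,.
\end{equation}
The {\em Erd\H{o}s-Straus conjecture} states that $\N_4(n)>0$ for every
$n\ge2$. It reduces to the case when $n$ is a prime $p$. We refer to
\cite{ET} for its history, and to \cite{Vaughan,PW,Try} for upper bounds on
the number of possible exceptions. Elsholtz and Tao \cite[Theo.~1.1]{ET}
proved that
\begin{equation}\label{eq:ET}
N(\ln N)^2\ll\sum_{p\le N}\N_4(p)\ll N(\ln N)^2\ln\ln N\,,
\end{equation}
and they conjectured that the factor $\ln\ln N$ can be removed. The range of
parameters responsible for this factor was recently studied by Jiang
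\cite[\S 10]{Jiang}, who leaves the conjecture open. In this paper, we prove
this conjecture.

\begin{theo}\label{theo:ES}
As $N\to+\infty$, we have
\[
\sum_{p\le N}\N_4(p)\asymp N(\ln N)^2\,.
\]
\end{theo}

In particular, for every $\epsilon>0$, we have
$\N_4(p)=\bigO_\epsilon((\ln p)^3)$ outside a set of primes of relative upper
density at most $\epsilon$. We do not obtain an asymptotic formula, and we make
no claim on the Erd\H{o}s-Straus conjecture itself. Theorem \ref{theo:ES} is
the case $m=4$ of the following uniform result.

\begin{theo}\label{theo:unif}
For every $B\ge1$, there exist $c_1,c_2>0$ such that for every large enough
$N$ and every integer $m$ with $4\le m\le(\ln N)^B$, we have
\[
c_1\,\frac{N(\ln N)^2}{m}\le\sum_{p\le N}\N_m(p)\le
c_2\,\frac{N(\ln N)^2}{m}\,.
\]
\end{theo}

Our first application concerns Schinzel's conjecture that, for every $m\ge4$,
we have $\N_m(n)>0$ for all $n$ beyond some bound $n_m$. Pomerance and
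Weingartner \cite[Theo.~3.1]{PW} proved that for $m\ge8$, there are more than
$\exp\big(c\,\varphi(m)^{1/3}(\ln m)^{-2/3}\big)$ primes $p$ with $\N_m(p)=0$,
where $c>0$ is a constant. We improve this to the limit of the first moment
method.

\begin{coro}\label{coro:schinzel}
There exists $c>0$ such that for every large enough $m$, at least half of the
primes $p\le\exp(c\,m^{1/3})$ satisfy $\N_m(p)=0$. In particular, if $n_m$
exists, then $\ln n_m\gg m^{1/3}$.
\end{coro}

For every prime $p$, let $A_3(p)$ be the number of $m\ge1$ such that $\frac mp$
is a sum of three unit fractions. Luca and Pappalardi \cite{LP} proved that
$N(\ln N)^3\ll\sum_{p\le N}A_3(p)\ll N(\ln N)^5$. Mond and Portier \cite{MP}
lowered the upper bound to $N(\ln N)^3(\ln\ln N)^2$, and conjectured that the
lower bound is the true order. Our second application confirms this, even when
the representations are counted with multiplicity.

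\begin{theo}\label{theo:A3}
As $N\to+\infty$, we have
\[
\sum_{p\le N}A_3(p)\asymp\sum_{p\le N}\sum_{m\ge4}\N_m(p)\asymp N(\ln N)^3\,.
\]
\end{theo}

Let us describe the proofs. The difficult solutions of Equation \eqref{eq:ES}
with $n=p$ are those of Type I, where $p$ divides exactly one denominator. They
correspond to positive integers $a,c,e,f,k$ such that
\begin{equation}\label{eq:typeI}
ef-ka^2=1,\qquad p=kac-f\qquad\text{and}\qquad m\mid k\,.
\end{equation}
In \cite{ET,MP,PW}, the primality of $p$ is exploited by the Brun-Titchmarsh
inequality in the variable $c$. This is inefficient when $c$ is small, and it
produces the factor $\ln\ln N$ in Equation \eqref{eq:ET}. For small $c$, we
sieve instead on the solutions of the divisor equation $ef-ka^2=1$. When $a$ is
larger than $k$, we fix $k$. The solutions are then Heegner points of level $k$
and discriminant $-4k$ lying in a horocyclic box of the hyperbolic plane, and
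we sieve them in Section \ref{sec:heegner}. When $k$ is larger than $a$, we fix
$a$ and use Weil's bound on Kloosterman sums, in Section \ref{sec:kloos}.

Both estimates save a power of the ratio between $a$ and $k$, and both give
nothing when $a$ and $k$ have the same size. This is the threshold met by
Grimmelt and Merikoski \cite{GM2} in their study of the divisor function along
$XY^2+1$. A loss of $N^\epsilon$ for arbitrary $\epsilon>0$ in either estimate
would only replace $\ln\ln N$ by $\operatorname{o}(\ln\ln N)$. We therefore
prove both estimates with no loss other than the divisor bound
$N^{\bigO(1/\ln\ln N)}$. The proportion of the scales of $a/k$ that they miss
is then $\bigO(1/\ln\ln N)$, which compensates exactly the loss in the
Brun-Titchmarsh inequality. This argument is given in Section \ref{sec:typeI}.

The use of Heegner points in the study of quadratic congruences is classical,
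see for instance \cite{DFI}. We owe to Grimmelt and Merikoski \cite{GM1} the
idea of splitting the hyperbolic distance into three parts, and of bounding two
of them by direct counts on average over the level, so that any spectral gap
suffices for the third one. Their estimates lose factors $N^{\operatorname{o}(1)}$
and are stated for $an^2+h$ with a small leading coefficient, hence we cannot
quote them. Since we only need upper bounds, positivity gives a short direct
proof. The solutions of Type II are treated in Section \ref{sec:typeII}, and
the above results are deduced in Section \ref{sec:conclusion}.

\section{Arithmetic and sieve-theoretic background}\label{sec:back}

We denote by $\NN$ the set of positive integers, by $\tau$ the number of
divisors function and by $\varphi$ Euler's function. The letters $p$ and $\ell$
denote primes. We write $n\sim X$ for $X\le n<2X$, and we call {\em dyadic} the
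numbers $1,2,4,\dots$ We fix $B\ge1$. Implied constants depend at most on $B$,
and $N$ is large enough in terms of $B$. Let
\[
\LL=\ln N\quad\text{and}\quad\DD=\exp(\LL/\ln\LL)\,.
\]
Every fixed power of $\LL$ is $\bigO(\DD)$, and by the divisor bound we have
$\tau(n)\le\DD^{\bigO(1)}$ for all $n\le N^{10}$. The exponents $\bigO(1)$ of
$\DD$ are always absolute. We freely use the inequality
$\varphi(nn')\ge\varphi(n)\varphi(n')$ and the standard estimates
\begin{equation}\label{eq:phi}
\sum_{n\sim X}\frac1{\varphi(n)}\ll1\,,\qquad
\sum_{n\le X,\;(n,m)=1}\frac1{\varphi(n)}\ll\frac{\varphi(m)}m\,\ln X
\quad\text{if }X\ge\max\{2,m\}\,.
\end{equation}
By the Brun-Titchmarsh inequality \cite[Theo.~6.6]{IK}, if $y\ge q$, then the
number of primes in an interval of length $y$ and in a given class modulo $q$
is
\begin{equation}\label{eq:BT}
\ll\frac{y}{\varphi(q)\ln(2y/q)}\,.
\end{equation}
This bound is trivially true if the class is not invertible or if $y\le2q$. The
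next lemma is the upper bound sieve of dimension one (see \cite[\S 6.4]{IK}),
combined with Mertens' formula.

\begin{lemm}\label{lem:sieve}
Let $(n_i)$ be a finite family of integers with weights $\omega_i\ge0$. Let
$R\ge2$ and $M\ge0$, and let $q\in\NN$ be even. Let $g$ be a multiplicative
function with $\frac1\ell-\frac2{\ell^2}\le g(\ell)\le\frac1\ell$ for every
$\ell\nmid q$. For every squarefree $r\le R$ coprime to $q$, let us write
$\sum_{i:\,r\mid n_i}\omega_i=g(r)M+E_r$. Then the total weight of the indices
$i$ such that $n_i$ is a prime greater than $R$ is
\[
\ll\frac{q}{\varphi(q)}\,\frac{M}{\ln R}+\sum_r|E_r|\,.
\]
\end{lemm}

Let us recall the classical parametrisation of the solutions, following
\cite[\S 2]{ET} and \cite[\S 2]{PW}. For $m\ge4$, let
\begin{align*}
{\rm I}_m(p)&=\{(a,c,e,f,k)\in\NN^5:\text{Equation \eqref{eq:typeI} holds},\;
2a\le ce,\;kac\le3p\}\,,\\
{\rm II}_m(p)&=\{(a,c,d,e)\in\NN^4:p=mad(ce-a)-e,\;2a\le ce,\;(e,ma)=1,\;
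macde\le4p\}\,.
\end{align*}

\begin{lemm}\label{lem:param}
If $m\ge4$ and $p\nmid m$, then
$\N_m(p)\le6\card{\rm I}_m(p)+6\card{\rm II}_m(p)$.
\end{lemm}

\dem Let $(x,y,z)$ be a solution. The prime $p$ divides at least one of
$x,y,z$, and not all of them since $m>3$. Up to a permutation, we have $y\le z$
and either $p\mid x$, $p\nmid yz$ (Type I) or $p\nmid x$, $p\mid y$, $p\mid z$
(Type II). Let us write $(x,y,z)=d(px',y',z')$ in the first case and
$(x,y,z)=d(x',py',pz')$ in the second one, with $\gcd(x',y',z')=1$. Clearing
denominators shows that each of $x',y',z'$ divides the product of the other
two. Hence $(x',y',z')=(ab,ac,bc)$ for some $a,b,c\in\NN$, with $a\le b$.
Equation \eqref{eq:ES} becomes $mabcd=c+p(a+b)$, respectively $mabcd=pc+a+b$.
In both cases $a+b=ce$ for some $e\in\NN$, and $2a\le ce\le2b$.

In the first case, let $k=md$ and $f=kac-p$. Since $kab=pe+1$, we have
$ef=ka^2+1$ and $kac\le2kab/e\le2p+2\le3p$. In the second case, we have
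$mabd=p+e$. As $p\nmid mabd$, this gives $(e,ma)=1$. As $e\le2b\le mabd/2$, it
also gives $macde\le2\,mabd\le4p$. In both cases, the tuple obtained determines
$(x,y,z)$. \cqfd

If $p\mid m$ and $\N_m(p)\ne0$, then $m/p\in\{1,2,3\}$. These values of $m$
contribute $\bigO(1)$ to $\sum_m\N_m(p)$.

In order to prove Theorems \ref{theo:unif} and \ref{theo:A3} simultaneously, we
work until the end of Section \ref{sec:typeI} with a weight $w$, an integer $m$
and a number $W$ of one of the following two kinds.

\smallskip\noindent
(W1) We have $4\le m\le\LL^B$, the weight $w$ is the characteristic function of
the multiples of $m$, and $W=1/m$.

\smallskip\noindent
(W2) We have $m=1$, $w=\tau$ and $W=\LL$.

\smallskip\noindent Note that $0\le w\le\tau$ in both cases.

\section{Three lemmas on divisor sums}\label{sec:div}

For every polynomial $P\in\ZZ[X]$, let $\varrho_P(f)$ be its number of roots
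modulo $f$. We use the following uniform version \cite[Theo.~7.1]{ET} of a
theorem of Erd\H{o}s \cite{Erdos}. Let $x>1$. Assume that the coefficients of
$P$ are nonnegative and at most $x^l$, and that $\varrho_P(\ell^\nu)\le C_0$
for every prime power $\ell^\nu$. Then, with a constant depending only on
$\deg P$, $l$ and $C_0$, we have
\begin{equation}\label{eq:erdos}
\sum_{n\le x}\tau(P(n))\ll x\sum_{f\le x}\frac{\varrho_P(f)}f\,.
\end{equation}
We need to insert weights in this estimate. For every map $\sigma$ from the set
of primes to $\{0,1,2\}$, let
\[
g_\sigma(n)=\frac n{\varphi(n)}\prod_{\ell^\nu\|n}(\nu+1)^{\sigma(\ell)}
\quad\text{and}\quad
\Pi_\sigma(x)=\exp\Big(\sum_{\ell\le x}\frac{2^{\sigma(\ell)}-1}\ell\Big)\,.
\]

\begin{lemm}\label{lem:erdos}
Let $x\ge2$, and let $P(n)=qn+1$ or $P(n)=qn^2+1$ with $1\le q\le x^{10}$.
Uniformly in $\sigma$ and in $Y\in[1,x^{1/16}]$, we have
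\begin{align}
\sum_{n\le x}g_\sigma(n)\,\tau(P(n))&\ll
x\,\Pi_\sigma(x)\sum_{f\le x}\frac{\varrho_P(f)}f\,,\label{eq:erd1}\\
\sum_{n\le x}g_\sigma(n)\card\{f\le Y:f\mid P(n)\}&\ll
x\,\Pi_\sigma(x)\sum_{f\le Y}\frac{\varrho_P(f)}f\,.\label{eq:erd2}
\end{align}
\end{lemm}

\dem Let us write $g_\sigma(n)=\sum_{r\mid n}h(r)$. The function $h$ is
multiplicative and nonnegative, with
$h(\ell)=2^{\sigma(\ell)}-1+\bigO(1/\ell)$ and $h(\ell^\nu)\ll\nu^2$. Hence
$\sum_{r\le x}h(r)/r\ll\Pi_\sigma(x)$.

Let us choose a random divisor $r$ of $n$ with probability $h(r)/g_\sigma(n)$.
If $\ell^\nu\|n$, then the expectation of the $\ell$-adic valuation of $n/r$ is
\[
\sum_{i=0}^{\nu-1}\frac{g_\sigma(\ell^i)}{g_\sigma(\ell^\nu)}\ge
\frac1{2(\nu+1)^{\sigma(\ell)}}\sum_{i=1}^{\nu}i^{\sigma(\ell)}\ge\frac\nu8\,.
\]
Thus the expectation of $\ln r$ is at most $\frac78\ln n$. By Markov's
inequality, we have $r\le n^{15/16}$ with probability at least $\frac1{15}$.
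Therefore, for every $n\le x$,
\[
g_\sigma(n)\le15\sum_{r\mid n,\;r\le x^{15/16}}h(r)\,.
\]
For each such $r$, the polynomial $n\mapsto P(rn)$ has at most $\varrho_P(f)$
roots modulo $f$, since it has none unless $(r,f)=1$. Its coefficients are at
most $(x/r)^{192}$, and $\varrho_P(\ell^\nu)\le4$. Equation \eqref{eq:erd1}
follows by applying Equation \eqref{eq:erdos} to this polynomial, with $x/r$
instead of $x$. For $f\le Y\le x/r$, the number of $n\le x/r$ with
$f\mid P(rn)$ is at most $2\varrho_P(f)x/(rf)$, which gives Equation
\eqref{eq:erd2}. \cqfd

For every $k\in\NN$, let $\varrho_k=\varrho_{kX^2+1}$ and let $\chi_k$ be the
Kronecker symbol $\big(\frac{-4k}{\cdot}\big)$, which is a nonprincipal
character modulo $4k$. Let
\[
\lambda(k)=L(1,\chi_k)+L(1+1/\LL,\chi_k)\quad\text{and}\quad
\lbar(K)=\frac1K\sum_{k\sim K}w(k)\,\lambda(k)\,.
\]
Both terms of $\lambda(k)$ are positive and $\bigO(\ln(2k))$. From now on,
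{\em the letters $A$ and $K$ denote dyadic numbers at most $3N$}.

\begin{lemm}\label{lem:L}
(i) For every $k\le6N$, we have
$\displaystyle\sum_{f\le6N}\frac{\varrho_k(f)}{\varphi(f)}\ll
\LL\,\lambda(k)\,\frac{\varphi(k)}k$.

\noindent(ii) We have $\lbar(K)\ll W$ if $K\ge m^3$, and
$\sum_K\lbar(K)\ll W\LL$.
\end{lemm}

\dem (i) Let $s=1+1/\LL$, so that $f^{1-s}\gg1$ for $f\le6N$. We have
$\varrho_k(\ell^\nu)=1+\chi_k(\ell)$ if $\ell\nmid2k$,
$\varrho_k(\ell^\nu)=0$ if $\ell\mid k$, and $\varrho_k(2^\nu)\le4$. Hence the
sum is
\[
\ll\prod_{\ell\nmid2k}\Big(1+\frac{1+\chi_k(\ell)}{\ell^s}\Big)\ll
\zeta(s)\,L(s,\chi_k)\prod_{\ell\mid k}(1-\ell^{-s})\,.
\]
The last product is $\bigO(\varphi(k)/k)$, since
$\sum_{\ell\mid k}(\ell^{-1}-\ell^{-s})\le\frac1\LL\sum_{\ell\mid k}\ln\ell\ll1$.

(ii) For $s\in[1,2]$ and $k<2K$, partial summation gives
$L(s,\chi_k)=\sum_{n\le K}\chi_k(n)n^{-s}+\bigO(1)$. We sum this over the
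multiples $k=td<2K$ of a given $t\in\NN$. Only the odd $n$ contribute, and for
them $\chi_k(n)=\big(\frac{-t}n\big)\big(\frac dn\big)$. The squares $n$
contribute $\bigO(K/t)$. For the other $n$, the sum over $d$ is
$\bigO(\sqrt n\ln n)$ by the P\'olya-Vinogradov inequality. Thus
\begin{equation}\label{eq:Lt}
\sum_{k<2K,\;t\mid k}\lambda(k)\ll\frac Kt+\sqrt K\,\ln(2K)\,.
\end{equation}
In Case (W2), we use $\tau(k)\le2\card\{t\le\sqrt{2K}:t\mid k\}$ and sum
Equation \eqref{eq:Lt} over $t$, which gives $\lbar(K)\ll\LL$. In Case (W1),
Equation \eqref{eq:Lt} with $t=m$ gives $\lbar(K)\ll1/m$ when $K\ge m^3$. The
values $K<m^3$ contribute $\bigO((\ln m)^2/m)$ to $\sum_K\lbar(K)$, by the
pointwise bound on $\lambda(k)$. \cqfd

Let
\[
\Sigma(A,K)=\sum_{a\sim A}\sum_{k\sim K}
\frac{w(k)\,\tau(ka^2+1)}{\varphi(k)\,\varphi(a)}\,.
\]

\begin{lemm}\label{lem:sigma}
(i) If $K\ge\max\{A,m^3\}$, then $\Sigma(A,K)\ll W\LL$. If furthermore
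$\max\{2,m\}\le Y\le(K/m)^{1/16}$, then the same sum, with $\tau(ka^2+1)$
replaced by the number of divisors at most $Y$ of $ka^2+1$, is
$\bigO(W\ln Y)$.

\noindent(ii) If $K\le A$, then $\Sigma(A,K)\ll\LL\,\lbar(K)$.

\noindent(iii) We have $\sum_{A,K}\Sigma(A,K)\ll W\LL^3$.
\end{lemm}

\dem (i) We fix $a$, write $k=mn$, and apply Lemma \ref{lem:erdos} with
$x=2K/m$ and $P(n)=ma^2n+1$. We take $\sigma=0$ in Case (W1) and $\sigma=1$ in
Case (W2), so that
\[
\frac{w(k)}{\varphi(k)}\le\frac{m}{\varphi(m)K}\,g_\sigma(n)
\quad\text{and}\quad\Pi_\sigma(x)\ll mW\,.
\]
We have $\varrho_P(f)\le1$, and $\varrho_P(f)=0$ unless $(f,m)=1$. Both claims
follow by Equation \eqref{eq:phi}.

(ii) We fix $k$, apply Equation \eqref{eq:erd1} with $x=2A$, $P(n)=kn^2+1$ and
$\sigma=0$, and use Lemma \ref{lem:L}~(i).

(iii) By Assertions (i) and (ii) and by Lemma \ref{lem:L}~(ii), it remains to
consider the pairs with $A<K<m^3$, which occur only in Case (W1). For them, we
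have $\tau(ka^2+1)\ll\LL$ as $m\le\LL^B$. Their total contribution is
$\bigO(\LL(\ln m)^2/\varphi(m))=\bigO(\LL^2/m)$. \cqfd

\section{Sifting Heegner points}\label{sec:heegner}

The aim of this section is to prove Proposition \ref{prop:heegner}. Let $\HH$
be the upper halfplane, with its hyperbolic distance $\dist$ and its area
measure $y^{-2}dx\,dy$. Subgroups of $\SL_2(\ZZ)$ are replaced by their images
in $\PSL_2(\RR)$ whenever we sum over them. Let $\BB(z,\rho)$ be the ball with
center $z$ and radius $\rho$, and let $v(\rho)$ be its area, so that
$v(\rho)\asymp e^\rho$ for $\rho\ge1$. Let
$T_\rho\phi(z)=\int_{\BB(z,\rho)}\phi$.

\begin{lemm}\label{lem:balls}
Let $\rho\ge1$.

\noindent(i) If $\dist(z,z')=\delta$, then
$\area(\BB(z,\rho)\cap\BB(z',\rho))\ll e^{\rho-\delta/2}$.

\noindent(ii) For every congruence subgroup $\Ga$ of $\SL_2(\ZZ)$ and all real
valued $\phi,\phi'\in L^2(\Ga\backslash\HH)$, we have, with an absolute implied
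constant,
\[
\langle T_\rho\phi,\phi'\rangle=
\frac{v(\rho)}{\area(\Ga\backslash\HH)}\int_{\Ga\backslash\HH}\phi
\int_{\Ga\backslash\HH}\phi'+\bigO(e^{3\rho/4}\|\phi\|\,\|\phi'\|)\,.
\]
\end{lemm}

\dem For $u>0$, the ball $\BB(iu,\rho)$ is defined by
$x^2+y^2+u^2\le2uy\cosh\rho$. Its points satisfy $x^2\le2ue^\rho y$ and
$ue^{-\rho}\le y\le ue^\rho$.

(i) We may assume that $z=ie^{-\delta/2}$ and $z'=ie^{\delta/2}$. The
intersection is then contained in
$\{x^2\le2e^{\rho-\delta/2}y,\;y\ge e^{\delta/2-\rho}\}$, whose area is
$\bigO(e^{\rho-\delta/2})$.

(ii) By Selberg's theorem \cite{Selberg}, the spectrum of the Laplacian on the
orthogonal complement of the constants is contained in $[\frac3{16},+\infty[$.
It hence consists of numbers $s(1-s)$ with $\frac12\le\Re s\le\frac34$. The
operator $T_\rho$ is the function of the Laplacian whose value at $s(1-s)$ is
$\int_{\BB(i,\rho)}y^s$, see \cite[\S 1.8, Ch.~7]{Iwaniec}. This value is
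$\ll e^{\rho/2}\int_{e^{-\rho}}^{e^\rho}y^{\Re s-3/2}\,dy\ll e^{3\rho/4}$.
\cqfd

For every $k\in\NN$, let
\[
V_k=\{(a,e,f)\in\ZZ\times\NN\times\NN:ef-ka^2=1\}\,.
\]
To every $v=(a,e,f)\in V_k$, we associate the matrix, the point and the binary
quadratic form
\[
J_v=\begin{pmatrix}ka&-e\\kf&-ka\end{pmatrix},\qquad
z_v=\frac af+\frac i{f\sqrt k}\,,\qquad
Q_v(\xi)=\det(\xi,J_v\xi)=kf\xi_1^2-2ka\,\xi_1\xi_2+e\,\xi_2^2\,.
\]
The {\em Heegner point} $z_v$ is the fixed point of $J_v$ in $\HH$, and it
determines $v$. The form $Q_v$ is positive definite with discriminant $-4k$.
Since $(e,ka)=1$, either $Q_v$ or $Q_v/2$ is a primitive integral form.

The matrices $J_v$ are exactly the integral matrices $J$ with trace $0$ and
determinant $k$, whose first column vanishes modulo $k$, and such that
$\det(\xi,J\xi)$ is positive definite. The kernel of $J_v$ modulo $k$ is
generated by the first basis vector, as $e$ is invertible modulo $k$.
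Conjugating by a matrix of determinant $-1$ makes the form negative definite.
Hence, for all $v\in V_k$ and $\ga\in\GL_2(\ZZ)$,
\begin{equation}\label{eq:conj}
\ga J_v\ga^{-1}\in\{J_{v'}:v'\in V_k\}\iff\ga\in\Ga_0(k)\,,
\end{equation}
where $\Ga_0(k)$ is the group of elements of $\SL_2(\ZZ)$ that are upper
triangular modulo $k$. This defines an action of $\Ga_0(k)$ on $V_k$, with
$z_{\ga v}=\ga z_v$, and distinct orbits give distinct proper classes of forms.
Let $h(\cdot)$ be the class number, with $h(-k)=0$ if $-k$ is not a
discriminant. By Dirichlet's class number formula, the number $h_k$ of orbits
satisfies
\begin{equation}\label{eq:hk}
h_k\le h(-4k)+h(-k)\le2\,h(-4k)\ll\sqrt k\,L(1,\chi_k)\,.
\end{equation}
For $v=(a,e,f)$ and $v'=(a',e',f')$ in $V_k$, a direct computation gives
\begin{equation}\label{eq:t}
2\cosh\dist(z_v,z_{v'})=t\quad\text{and}\quad J_vJ_{v'}+J_{v'}J_v=-kt\,,
\quad\text{where}\quad t=ef'+e'f-2kaa'\,.
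\end{equation}
In particular $t$ is an integer, with $t\ge3$ unless $v=v'$. The next result is
an explicit form of Linnik's basic lemma, compare with \cite[App.~A]{ELMV}. Let
$s(k)$ be the largest integer whose square divides $k$.

\begin{lemm}\label{lem:pairs}
For every integer $t\ge3$, the number of $\Ga_0(k)$-orbits of pairs
$(v,v')\in V_k\times V_k$ with $2\cosh\dist(z_v,z_{v'})=t$ is at most
$2\,s(k)\,\tau(k^2(t^2-4))^2$.
\end{lemm}

\dem Let us fix such a pair $(v,v')$, and let $J=J_v$ and $J'=J_{v'}$. The
relations $J^2={J'}^2=-k$ and $JJ'+J'J=-kt$ define the Clifford algebra of a
nondegenerate binary form, which is central simple of dimension $4$ over $\QQ$.
By the Skolem-Noether theorem, the matrices of any other such pair are
$(g^{-1}Jg,g^{-1}J'g)$ for some $g\in\GL_2(\QQ)$. We may assume that the
entries of $g$ are integers with no common factor. The lattice $g\ZZ^2$ is
stable under $J$ and $J'$. It determines the new pair up to conjugation by
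$\GL_2(\ZZ)$, hence up to $\Ga_0(k)$ by Equation \eqref{eq:conj}.

We have $g\ZZ^2=\ZZ\xi+n\ZZ^2$, with $n=|\det g|$ and $\xi\in\ZZ^2$ primitive.
This lattice depends only on $n$ and on the class of $\xi$ in
$\PP^1(\ZZ/n\ZZ)$. The vector $\xi$ is a common eigenvector of $J$ and $J'$
modulo $n$. Hence $Q_v(\xi)\equiv0$ and $(JJ'-J'J)\xi\equiv0$ modulo $n$. Since
$(JJ'-J'J)^2=k^2(t^2-4)$, the integer $n$ divides $k^2(t^2-4)$.

It remains to prove that $Q_v$ has at most $2\tau(n)s(k)$ zeros in
$\PP^1(\ZZ/n\ZZ)$. Let $\ell^\nu\|n$. If $Q_v$ takes a value coprime to $\ell$,
then it is equivalent over $\ZZ_\ell$ to a unit times $\xi_1^2+k\xi_2^2$. Its
zeros in $\PP^1(\ZZ/\ell^\nu\ZZ)$ then correspond to the square roots of $-k$
modulo $\ell^\nu$. Their number is at most $2$ times ($4$ times if $\ell=2$)
the largest power of $\ell$ dividing $s(k)$. Otherwise, we have $\ell=2$ and
$Q_v/2$ has odd discriminant, so that there are at most $4$ zeros by Hensel's
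lemma. We conclude by the Chinese remainder theorem. \cqfd

We now thicken the Heegner points until their density is about $1$. For
$k\sim K$, let
\[
\rho_2=\tfrac12\ln K+1\quad\text{and}\quad
\Phi_k:z\mapsto\card\{v\in V_k:\dist(z,z_v)\le\rho_2\}\,.
\]
This is a bounded function with compact support on $\Ga_0(k)\backslash\HH$. We
denote by $\mu_k$ its mean value and by $\|\Phi_k\|$ its norm in
$L^2(\Ga_0(k)\backslash\HH)$.

\begin{lemm}\label{lem:Phi}
We have $\mu_k\ll\lambda(k)\,\varphi(k)/k$ and
$\sum_{k\sim K}\|\Phi_k\|^2\ll\DD^{\bigO(1)}K^2$.
\end{lemm}

\dem The integral of $\Phi_k$ is at most $h_k\,v(\rho_2)$, and
$\area(\Ga_0(k)\backslash\HH)=\frac\pi3\,k\prod_{\ell\mid k}(1+\frac1\ell)\gg
k^2/\varphi(k)$. The first claim hence follows from Equation \eqref{eq:hk}.

By unfolding, $\|\Phi_k\|^2$ is at most the sum, over the orbits of pairs
$(v,v')$, of the area of $\BB(z_v,\rho_2)\cap\BB(z_{v'},\rho_2)$. With $t$ as
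in Equation \eqref{eq:t}, this area vanishes unless $t\ll K$, and it is
$\bigO(\sqrt{K/t})$ by Lemma \ref{lem:balls}~(i). By Equation \eqref{eq:hk} and
Lemma \ref{lem:pairs}, we have
\[
\|\Phi_k\|^2\ll\sqrt K\Big(h_k+s(k)\,\DD^{\bigO(1)}\sum_{t\ll K}t^{-1/2}\Big)
\ll s(k)\,\DD^{\bigO(1)}K\,.
\]
The second claim follows, since
$\sum_{k<2K}s(k)\le\sum_{s<2K}2K/s\ll K\LL$. \cqfd

Here is the corresponding estimate for horocyclic boxes.

\begin{lemm}\label{lem:box}
Let $X\ge\frac1{2K}$, let $Y=\frac{\min\{X,2\}}{2K}$ and let
$\B=\{x+iy:|x|\le3X,\;Y/3\le y\le3Y\}$. Then the numbers
$O_k=\sum_{\ga\in\Ga_0(k)}\area(\B\cap\ga\B)$ satisfy
\[
\sum_{k\sim K}O_k\ll\DD^{\bigO(1)}(X/Y)^2\,.
\]
\end{lemm}

\dem Note that $\area(\B)=16X/Y$. Assume first that $X\le2$, so that $X/Y=2K$
and $1/Y\le4K^2$. For every $k$, only $\bigO(1)$ translations $\ga$ contribute
to $O_k$, and their total contribution to the sum is $\bigO(K^2)$.

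Let $\ga=\begin{psmallmatrix}\alpha&\beta\\n&\delta\end{psmallmatrix}$ with
$n\ne0$. If $z$ and $\ga z$ belong to $\B$, then
$|nz+\delta|^2=\Im z/\Im(\ga z)\le9$. Hence $|n|\le9/Y$,
$|\delta|\le3+3X|n|$, and $\Re z$ lies in an interval of length $6/|n|$ that
depends only on $\ga$. Thus $\area(\B\cap\ga\B)\le18/(|n|Y)$. Considering
$\ga^{-1}$, we also have $|\alpha|\le3+3X|n|$.

Let us count the pairs $(k,\ga)$ with $|n|\sim G$, for each of the $\bigO(\LL)$
dyadic numbers $G\le9/Y$. If $\beta=0$, then $\alpha=\delta=\pm1$, and since
$k\mid n$, there are $\bigO(\DD^{\bigO(1)}G)$ such pairs. If $\beta\ne0$, there
are $\bigO((1+XG)^2)$ choices for $(\alpha,\delta)$. There are then at most
$\DD^{\bigO(1)}$ choices for $(\beta,n,k)$, since
$\beta n=\alpha\delta-1\ne0$. The contribution of $G$ is therefore
\[
\ll\DD^{\bigO(1)}\,\frac{G+(1+XG)^2}{GY}\ll
\DD^{\bigO(1)}\Big(\frac1Y+\frac{X^2}{Y^2}\Big)\ll\DD^{\bigO(1)}K^2\,.
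\]

If $X>2$, then $Y=1/K$, and $\B$ is covered by $\bigO(X)$ integral translates
of the box defined by $X=2$. Since these translations belong to $\Ga_0(k)$, the
previous bound is multiplied by $\bigO(X^2)$, as wanted. \cqfd

\begin{prop}\label{prop:heegner}
Let $F$ be such that $K\le\min\{A,F\}$ and $F\le3AK$, and let
$Z=\min\{A,F\}/K$. Let $c\in\NN$ and $R\ge2$. Let $H_k$ be the number of
$(a,e,f)\in V_k$ with $a\sim A$ and $\min\{e,f\}\sim F$ such that $kac-f$ is a
prime greater than $R$. Then
\[
\sum_{k\sim K}w(k)H_k\ll\frac c{\varphi(c)}\,\frac{AK\,\lbar(K)}{\ln R}+
\DD^{\bigO(1)}R^{5/2}\,\frac{AK}{Z^{1/4}}\,.
\]
\end{prop}

\dem By the symmetry of $V_k$ exchanging $e$ and $f$, it is enough to count the
$v=(a,e,f)\in V_k$ with $a\sim A$ and $f\sim F$ such that $n_v$ is a prime
greater than $R$, where $n_v$ is either always $kac-f$ or always $kac-e$. The
two cases are treated together.

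\step{1} We majorize the size conditions by a double ball average. Let $\B$ be
the box of Lemma \ref{lem:box} with $X=2A/F$, so that $Y=Z/F\le X$ and
$\area(\B)=32A/Z$. Let
\[
\rho_1=\ln Z+4\quad\text{and}\quad\psi=T_{\rho_2}T_{\rho_1}{\bf 1}_\B\ge0\,.
\]
Let $v\in V_k$ with $a\sim A$ and $f\sim F$, and let $z'=\Re z_v+iY$. We have
$|\Re z_v|\le X$, hence $\BB(z',1)\subset\B$. We also have
$1\le Y/\Im z_v\le3Z\sqrt K$, hence $\dist(z_v,z')\le\rho_1+\rho_2-3$. Let $u$
be a point of the geodesic segment $[z_v,z']$ with $\dist(z_v,u)\le\rho_2-1$
and $\dist(u,z')\le\rho_1-2$. Then $\BB(u,1)\subset\BB(z_v,\rho_2)$, and
$\BB(z',1)\subset\BB(u',\rho_1)$ for every $u'\in\BB(u,1)$. Therefore
$\psi(z_v)\ge v(1)^2\gg1$. It is hence enough to sieve the integers $n_v$ for
$v\in V_k$, with the weights $\psi(z_v)$. Only finitely many of these weights
are nonzero.

\step{2} We compute the local densities. Let $r$ be squarefree and coprime to
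$2kc$. Let $V_k(r)$ be the set of solutions of $ef-ka^2=1$ in $(\ZZ/r\ZZ)^3$,
and let $\Omega$ be its subset defined by $n_v=0$. For a prime $\ell\nmid2kc$,
separating the cases $f\ne0$ and $f=0$ gives
$\card V_k(\ell)=\ell(\ell+\chi_k(\ell))$. The equation $f=kac$ has $\ell-1$
solutions in $V_k(\ell)$, one for each $a\ne0$, and so does the equation
$e=kac$. Thus $\card\Omega/\card V_k(r)=g(r)$, where $g$ is multiplicative with
\[
g(\ell)=\frac{\ell-1}{\ell(\ell+\chi_k(\ell))}\in
\Big[\frac1\ell-\frac2{\ell^2},\frac1\ell\Big]\,.
\]
The reduction map $\Ga_0(k)\to\SL_2(\ZZ/r\ZZ)$ is onto, as $(k,r)=1$. A binary
form of discriminant $-4k$ over $\ZZ/\ell\ZZ$ represents $1$, hence is properly
equivalent to $\xi_1^2+k\xi_2^2$. Therefore $\Ga_0(k)$ acts transitively on
$V_k(r)$.

\step{3} We estimate the sieve remainders. The kernel $\Ga$ of the above
reduction map is a congruence subgroup, which is normal of index at most $r^3$
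in $\Ga_0(k)$. For every subset $\Omega'$ of $V_k(r)$, let $\Phi_{\Omega'}$ be
defined as $\Phi_k$, counting only the $v$ whose reduction belongs to
$\Omega'$. This function is $\Ga$-invariant and at most $\Phi_k$. By
transitivity, its mean value on $\Ga\backslash\HH$ is the same for all
singletons $\Omega'$. Hence $\Phi_\Omega$ has mean value $g(r)\mu_k$, and its
norm in $L^2(\Ga\backslash\HH)$ is at most $r^{3/2}\|\Phi_k\|$.

The function $\phi=\sum_{\ga\in\Ga}{\bf 1}_{\ga\B}$ on $\Ga\backslash\HH$ has
integral $\area(\B)$, and
$\|\phi\|^2=\sum_{\ga\in\Ga}\area(\B\cap\ga\B)\le O_k$. By folding and by Lemma
\ref{lem:balls}~(ii), we have
\[
\sum_{v\in V_k:\;r\mid n_v}\psi(z_v)=
\int_\HH(T_{\rho_1}{\bf 1}_\B)\,\Phi_\Omega=
\langle T_{\rho_1}\phi,\Phi_\Omega\rangle=
g(r)M_k+\bigO\big(Z^{3/4}r^{3/2}\,O_k^{1/2}\,\|\Phi_k\|\big)\,,
\]
where $M_k=v(\rho_1)\area(\B)\,\mu_k\ll A\,\lambda(k)\,\varphi(k)/k$ by Lemma
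\ref{lem:Phi}. Lemma \ref{lem:sieve} with $q=2kc$ now gives
\[
H_k\ll\frac c{\varphi(c)}\,\frac{A\,\lambda(k)}{\ln R}+
Z^{3/4}R^{5/2}\,O_k^{1/2}\,\|\Phi_k\|\,.
\]
We have $w(k)\le\DD^{\bigO(1)}$. By the Cauchy-Schwarz inequality and Lemmas
\ref{lem:Phi} and \ref{lem:box}, we have
$\sum_{k\sim K}O_k^{1/2}\|\Phi_k\|\ll\DD^{\bigO(1)}AK/Z$. The result follows.
\cqfd

\section{Sifting modular hyperbolas}\label{sec:kloos}

The companion estimate for fixed $a$ follows from the classical argument of
Selberg and Hooley on the divisor function in arithmetic progressions.

\begin{prop}\label{prop:kloos}
Let $a,c,t\in\NN$ with $q=ta^2\le N^{10}$, let $E,F\ge1$ and let $R\ge2$. The
number of $(e,f,k)\in\NN^3$ with $e\sim E$, $f\sim F$, $ef=ka^2+1$ and
$t\mid k$, such that $kac-f$ is a prime greater than $R$, is
\[
\ll\frac c{\varphi(c)}\,\frac{EF}{q\ln R}+
\DD^{\bigO(1)}R^2\Big(\sqrt q+\frac{E+F}q\Big)\,.
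\]
\end{prop}

\dem We sieve the integers $kac-f$, where $e\sim E$, $f\sim F$,
$ef\equiv1\bmod q$ and $k=(ef-1)/a^2$. Let $r$ be squarefree and coprime to
$2qc$. Since $a(kac-f)=f(ce-a)-c$, we have $r\mid kac-f$ if and only if $(e,f)$
belongs to one of $\varphi(r)$ classes modulo $r$.

Let us fix such a class. Then $e$ and $f$ range over arithmetic progressions
$I$ and $I'$ of step $r$, with $E/r+\bigO(1)$ and $F/r+\bigO(1)$ terms. Let
$\widehat I(u)=\sum_{n\in I}\exp(-2\pi iun/q)$. The number of
$(e,f)\in I\times I'$ with $ef\equiv1\bmod q$ is
\[
\frac1{q^2}\sum_{u,u'\bmod q}S(u,u';q)\,\widehat I(u)\,\widehat{I'}(u')\,,
\]
where $S$ is the Kloosterman sum. We have $S(0,0;q)=\varphi(q)$ and
$|S(u,0;q)|=|S(0,u;q)|\le(u,q)$. Weil's bound \cite[Coro.~11.12]{IK} gives
$|S(u,u';q)|\le\tau(q)(u,u',q)^{1/2}\sqrt q$. For $u\not\equiv0$, the number
$|\widehat I(u)|$ is at most the inverse of the distance from $ru/q$ to $\ZZ$.
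Hence $\sum_{u\not\equiv0}(u,q)|\widehat I(u)|\ll q\,\tau(q)\ln(2q)$, and
similarly for $I'$. The above number is therefore
\[
\frac{\varphi(q)EF}{q^2r^2}+
\bigO\Big(\DD^{\bigO(1)}\Big(\sqrt q+\frac{E+F}q\Big)\Big)\,.
\]
We conclude by Lemma \ref{lem:sieve}, applied with the integer $2qc$, with
$g(r)=\varphi(r)/r^2$ and with $M=\varphi(q)EF/q^2$. \cqfd

\section{Solutions of Type I}\label{sec:typeI}

Let $\mathscr S$ be the set of $(a,c,e,f,k)\in\NN^5$ with $ef=ka^2+1$,
$2a\le ce$ and $kac\le3N$, such that $p=kac-f$ is a prime in $]N/2,N]$. The
following theorem is the main estimate of this paper.

\begin{theo}\label{theo:typeI}
In both Cases (W1) and (W2), we have
$\displaystyle\sum_{(a,c,e,f,k)\in\mathscr S}w(k)\ll WN\LL^2$.
\end{theo}

\dem For dyadic $A,C,K$, let $T(A,C,K)$ be the part of this sum where
$a\sim A$, $c\sim C$ and $k\sim K$. It vanishes unless $N/16<ACK\le3N$, which
we assume from now on. Any two of $A,C,K$ then determine the third one up to
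$\bigO(1)$ choices. Let us write
\[
C=2^j\quad\text{and}\quad\theta=\frac{j+1}\LL\,,
\]
so that $C\le N^\theta$. When $(a,e,f,k)$ is fixed, the prime $p$ lies in an
interval of length $kaC$ and in a given class modulo $ka$. By Equation
\eqref{eq:BT}, the number of possible $c\sim C$ is then
\begin{equation}\label{eq:BTc}
\ll\frac N{\theta\LL\,\varphi(k)\,\varphi(a)}\,.
\end{equation}
In particular,
\begin{equation}\label{eq:TSigma}
T(A,C,K)\ll\frac N{\theta\LL}\,\Sigma(A,K)\,.
\end{equation}

\step{1} We discard the large values of $C$ and choose a parameter for the
other ones. By Equation \eqref{eq:TSigma} and Lemma \ref{lem:sigma}~(iii), the
triples $(A,C,K)$ with $\theta\ge200^{-6}$ contribute $\bigO(WN\LL^2)$. We now
fix $C$ with $\theta<200^{-6}$, and we define
\[
\eta=\theta^{1/6}+\frac\kappa{\ln\LL}\quad\text{and}\quad R=N^{\eta/40}\,.
\]
Here $\kappa$ is an absolute constant. Since $N^\eta\ge\DD^\kappa$, we can
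choose it large enough so that the factors $\DD^{\bigO(1)}$ in Propositions
\ref{prop:heegner} and \ref{prop:kloos} satisfy
\begin{equation}\label{eq:kappa}
\DD^{\bigO(1)}N^{-\eta/16}\ll\DD^{-1}\ll\LL^{-B-1}\,.
\end{equation}
For $N$ large enough, we have
\[
\eta\le\tfrac1{100}\,,\quad m\le N^{\eta/4}\,,\quad C\le N^{\eta/2}\,,\quad
AK\ge N^{0.99}\quad\text{and}\quad2\le R<N/2\,.
\]
In Steps 2 to 5, we prove that
\begin{equation}\label{eq:goal}
\sum_{A,K}T(A,C,K)\ll WN\LL\,\Big(\eta^{-5}+\frac\eta\theta\Big)\,.
\end{equation}
Note that this sum has $\bigO(\LL)$ terms.

\step{2} We consider the pairs with $N^{-\eta}<A/K<N^\eta$. There are
$\bigO(\eta\LL)$ of them, and they satisfy $K\ge N^{2/5}$. By Lemma
\ref{lem:sigma}~(i) and (ii) and Lemma \ref{lem:L}~(ii), we have
$\Sigma(A,K)\ll W\LL$. By Equation \eqref{eq:TSigma}, these pairs contribute
$\bigO(WN\LL\,\eta/\theta)$.

\step{3} We consider the pairs with $A\ge KN^\eta$. Let us first count the
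elements with $f\le AN^{-\eta/2}$. We fix $k$, $c$, $f$ and one of the
$\varrho_k(f)$ possible classes of $a$ modulo $f$. The prime $p$ determines
$a$, and it lies in a given class modulo $kcf\le12N^{1-\eta/2}$. By Equations
\eqref{eq:BT} and \eqref{eq:phi} and Lemma \ref{lem:L}~(i), these elements
contribute
\[
\ll\frac N{\eta\LL}\sum_{c\sim C}\frac1{\varphi(c)}\sum_{k\sim K}
\frac{w(k)}{\varphi(k)}\sum_{f\le6N}\frac{\varrho_k(f)}{\varphi(f)}\ll
\frac{N\,\lbar(K)}\eta\,.
\]
For the other elements, we have $\min\{e,f\}>AN^{-\eta/2}$, since
$e\ge2a/c>A/C$. Hence $\min\{e,f\}\sim F$ for one of the $\bigO(\LL)$ dyadic
numbers $F$ with $\frac12AN^{-\eta/2}\le F\le3A\sqrt K$. Proposition
\ref{prop:heegner} applies, with $Z\ge\frac12N^{\eta/2}$ and therefore
$R^{5/2}Z^{-1/4}\ll N^{-\eta/16}$. Summing over $c\sim C$ and over $F$, and
using Equation \eqref{eq:kappa}, we obtain
\[
T(A,C,K)\ll\frac{N\,\lbar(K)}\eta+WN\,.
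\]
By Lemma \ref{lem:L}~(ii), the pairs considered in this step contribute
$\bigO(WN\LL/\eta)$.

\step{4} We consider the pairs with $K\ge AN^\eta$, so that $K\ge N^{2/5}$. In
order to prove Equation \eqref{eq:goal}, it remains to show for each of them
that
\begin{equation}\label{eq:goalK}
T(A,C,K)\ll WN\Big(\eta^{-5}+\frac\eta\theta\Big)\,.
\end{equation}
By Equation \eqref{eq:BTc} and the second claim of Lemma \ref{lem:sigma}~(i)
with $Y=N^\eta$, the elements with $\min\{e,f\}\le N^\eta$ contribute
$\bigO(WN\eta/\theta)$.

Let $Q=N^{\eta/4}$. For every integer $t\le Q$, let $T_t$ be the number,
without weights, of the elements of $\mathscr S$ with $a\sim A$, $c\sim C$,
$k\sim K$, $\min\{e,f\}>N^\eta$ and $t\mid k$. They satisfy $e\sim E$ and
$f\sim F$ for one of $\bigO(\LL)$ dyadic pairs $(E,F)$ with $EF\asymp KA^2$ and
$E,F\ge\frac12N^\eta$. With $q=ta^2$, we have
\[
\frac{EF}q\asymp\frac Kt\,,\qquad\frac{E+F}q\ll N^{-\eta}\,\frac Kt
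\qquad\text{and}\qquad
\sqrt q\ll t^{3/2}N^{-\eta}\,\frac Kt\le N^{-5\eta/8}\,\frac Kt\,.
\]
By Proposition \ref{prop:kloos} and Equation \eqref{eq:kappa}, each choice of
$(a,c,E,F)$ contributes $\bigO\big(\frac c{\varphi(c)}\frac K{t\eta\LL}\big)$
to $T_t$. Hence
\begin{equation}\label{eq:Tt}
T_t\ll\frac N{t\,\eta}\,.
\end{equation}
In Case (W1), taking $t=m$ proves Equation \eqref{eq:goalK}.

\step{5} We prove Equation \eqref{eq:goalK} in Case (W2), where $W=\LL$. Let
$z=N^{\eta^2}$. We write $k=k_1k_2$, where the prime factors of $k_1$ are at
most $z$ and those of $k_2$ are greater than $z$.

If $k_1\le Q$ and $\tau(k_2)\le\eta^{-5}$, then
$\tau(k)\le\eta^{-5}\card\{t\le Q:t\mid k\}$. By Equation \eqref{eq:Tt}, the
elements with such a $k$ and with $\min\{e,f\}>N^\eta$ contribute at most
\[
\eta^{-5}\sum_{t\le Q}T_t\ll\eta^{-5}N\LL\,.
\]
By Equations \eqref{eq:BTc} and \eqref{eq:phi}, it is now enough to prove, for
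every $a\sim A$, that
\begin{equation}\label{eq:rare}
\sum_{k\sim K\,:\;k_1>Q\text{ or }\tau(k_2)>\eta^{-5}}
\frac{\tau(k)\,\tau(ka^2+1)}{\varphi(k)}\ll\eta\,\LL^2\,.
\end{equation}

Let $\sigma(\ell)=1$ if $\ell\le z$ and $\sigma(\ell)=2$ otherwise. We have
$\Pi_\sigma(2K)\ll\LL\,\eta^{-4}$ by Mertens' formula. If
$\tau(k_2)>\eta^{-5}$, then $\tau(k)/\varphi(k)\le\eta^5g_\sigma(k)/K$. By
Equation \eqref{eq:erd1}, these $k$ contribute $\bigO(\eta\LL^2)$ to Equation
\eqref{eq:rare}.

If $k_1>Q$, then $k_1$ has a divisor in $]Q,Qz]$. Let $\mathscr P$ be the set
of the powers $t\le Qz$ of the primes at most $z$, and let $\Lambda$ be von
Mangoldt's function. We then have
$\ln Q\le\sum_{t\in\mathscr P,\;t\mid k}\Lambda(t)$. The function
$g_1:n\mapsto\tau(n)\,n/\varphi(n)$ satisfies $g_1(tn)\le g_1(t)g_1(n)$. By
Equation \eqref{eq:erd1} with $x=2K/t$ and $P(n)=ta^2n+1$, these $k$ contribute
at most
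\[
\frac1{\ln Q}\sum_{t\in\mathscr P}\Lambda(t)\,\frac{g_1(t)}K
\sum_{n\le2K/t}g_1(n)\,\tau(ta^2n+1)\ll
\frac{\LL^2}{\ln Q}\sum_{t\in\mathscr P}\frac{\Lambda(t)\,g_1(t)}t\ll
\LL^2\,\frac{\ln z}{\ln Q}\ll\eta\,\LL^2\,.
\]
This proves Equation \eqref{eq:rare}, hence Equations \eqref{eq:goalK} and
\eqref{eq:goal}.

\step{6} We finally sum over $C=2^j$. By the definition of $\eta$, we have
\[
\eta^{-5}+\frac\eta\theta\le2\,\theta^{-5/6}+\frac\kappa{\theta\ln\LL}\,.
\]
Since
\[
\sum_{1\le j+1\le\LL}\Big(2\Big(\frac\LL{j+1}\Big)^{5/6}+
\frac{\kappa\,\LL}{(j+1)\ln\LL}\Big)\ll\LL\,,
\]
the theorem follows from Equation \eqref{eq:goal}. \cqfd

\section{Solutions of Type II}\label{sec:typeII}

In this section, we follow the method of \cite[\S 9]{ET}, which is to apply the
Brun-Titchmarsh inequality in a long variable, and we keep track of the
numerator.

\begin{prop}\label{prop:typeII}
The numbers $U_m=\sum_{N/2<p\le N}\card{\rm II}_m(p)$ satisfy
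$U_m\ll N\LL^2/m$ for $4\le m\le\sqrt N$, and $\sum_{m\ge4}U_m\ll N\LL^3$.
\end{prop}

\dem Let $u\ge1$ and $u'$ be coprime integers. We have
$n/\varphi(n)\ll\sum_{s\mid n}1/s$, and the integers $i$ with $s\mid ui+u'$ lie
in at most one class modulo $s$. Hence
\begin{equation}\label{eq:lin}
\sum_{i\le N\,:\;1\le ui+u'\le4N}\frac1i\,\frac{ui+u'}{\varphi(ui+u')}\ll
\sum_{s\le4N}\frac1s\Big(1+\frac\LL s\Big)\ll\LL\,.
\end{equation}
Let $(a,c,d,e)\in{\rm II}_m(p)$ with $N/2<p\le N$. We have $N/2<macde\le4N$, so
that $a,c,d,e\le N$. Let $b=ce-a\ge ce/2$. For fixed $a$ and $e$, which are
coprime, Equation \eqref{eq:lin} gives
\begin{equation}\label{eq:b}
\sum_c\frac1{\varphi(b)}\ll\frac\LL e\,.
\end{equation}

Assume that $m\le\sqrt N$. Since $a\le ce$, we have
$(cde)^2\ge acde>\sqrt N/2$. Hence one of $c,d,e$ is at least $N^{1/13}$. The
expression $p=mad(ce-a)-e$ is affine in each of $c$, $d$ and $e$, with
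respective slopes $made$, $mab$ and $macd-1$. The slope corresponding to the
large variable is at most $4N^{12/13}$. Applying Equation \eqref{eq:BT} in this
variable, we obtain
\[
U_m\ll\frac N\LL\Big(\sum_{\substack{a,d,e\\(e,m)=1}}\frac1{\varphi(made)}+
\sum_{\substack{a,c,e\\(e,ma)=1}}\frac1{\varphi(mab)}+
\sum_{a,c,d}\frac1{\varphi(macd-1)}\Big)\,,
\]
where the variables range over the values that occur. Each of the three sums is
$\bigO(\LL^3/m)$. For the first one, this follows from Equation \eqref{eq:phi},
the condition $(e,m)=1$ turning $1/\varphi(m)$ into $1/m$. For the second one,
we use Equations \eqref{eq:b} and \eqref{eq:phi}. For the third one, we use
Equation \eqref{eq:lin} with $u=mac$, $u'=-1$ and $i=d$. This proves the first
claim, and shows that $\sum_{4\le m\le\sqrt N}U_m\ll N\LL^3$.

If $m>\sqrt N$, then $p=(abd)m-e$ with $abd\le4\sqrt N$. By Equation
\eqref{eq:BT} in the variable $m$ and by Equation \eqref{eq:b}, we have
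\[
\sum_{m>\sqrt N}U_m\ll\frac N\LL\sum_{a,c,d,e}
\frac1{\varphi(a)\,\varphi(b)\,\varphi(d)}\ll N\LL^3\,.\quad\Box
\]

\section{On the Erd\H{o}s-Straus-Schinzel equation}\label{sec:conclusion}

We now prove the results stated in the introduction.

\medskip\noindent{\bf Proof of Theorem \ref{theo:A3}. } An element of
$\mathscr S$ belongs to ${\rm I}_m(p)$ for at most $\tau(k)$ pairs $(m,p)$. By
Lemma \ref{lem:param} and the comment that follows it, by Theorem
\ref{theo:typeI} in Case (W2) and by Proposition \ref{prop:typeII}, we have
$\sum_{N/2<p\le N}\sum_{m\ge4}\N_m(p)\ll N\LL^3$. A dyadic summation gives
\begin{equation}\label{eq:allm}
\sum_{p\le N}\sum_{m\ge4}\N_m(p)\ll N\LL^3\,.
\end{equation}
Since $A_3(p)\le3+\sum_{m\ge4}\N_m(p)$, the theorem follows from this and from
the lower bound $\sum_{p\le N}A_3(p)\gg N\LL^3$ of \cite{LP}. \cqfd

\noindent{\bf Proof of Theorems \ref{theo:ES} and \ref{theo:unif}. } Let
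$4\le m\le\LL^B$. For every $N'\in[\sqrt N,N]$, we have $m\le(\ln N')^{2B}$.
Lemma \ref{lem:param}, Theorem \ref{theo:typeI} in Case (W1) and Proposition
\ref{prop:typeII}, applied with $(N',2B)$ instead of $(N,B)$, give
\[
\sum_{N'/2<p\le N'}\N_m(p)\ll\frac{N'\LL^2}m\,.
\]
By Equation \eqref{eq:allm}, the primes $p\le\sqrt N$ contribute
$\bigO(\sqrt N\LL^3)$. The upper bound follows by a dyadic summation.

For the lower bound, we make uniform in $m$ an argument of Heath-Brown given in
\cite{ET}. Let us consider the triples $(a,c,e)\in\NN^3$ with
\[
a,e\le N^{1/20},\qquad a<c\le N^{3/20},\qquad(a,ce)=(e,m)=1\,,
\]
and let $b=ce-a$. We have $1\le b\le N^{1/5}$ and $(a,b)=(e,mab)=1$. Every
prime $p\equiv-e\bmod mab$ gives the solution $(abd,acdp,bcdp)$ of Equation
\eqref{eq:ES} with $n=p$, where $d=(p+e)/(mab)$. This solution and $p$
determine $a/b$, hence $(a,c,e)$.

Let $\Delta(q)$ be the largest absolute error, over the invertible classes
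modulo $q$, made by approximating by $\operatorname{li}(N)/\varphi(q)$ the
number of primes at most $N$ in the class. Since
$\varphi(mab)\le\varphi(m)\,ace$, we have
\begin{equation}\label{eq:lower}
\sum_{p\le N}\N_m(p)\ge\frac{\operatorname{li}(N)}{\varphi(m)}
\sum_{a,c,e}\frac1{ace}-\sum_{a,b\le N^{1/5}}\tau(a+b)\,\Delta(mab)\,.
\end{equation}
By the Cauchy-Schwarz inequality, the square of the last sum is at most
\[
\Big(\sum_{a,b\le N^{1/5}}\tau(ab)\,\tau(a+b)^2\,\Delta(mab)\Big)
\Big(\sum_{q\le mN^{2/5}}\Delta(q)\Big)\,.
\]
The first factor is $\bigO(N\LL^{\bigO(1)})$, by the trivial bound
$\Delta(q)\ll N\LL/q$ and the usual bounds on the moments of $\tau$. By the
Bombieri-Vinogradov theorem \cite[Theo.~17.1]{IK}, the second factor is
$\bigO_{B'}(N\LL^{-B'})$ for every $B'>0$. Hence the last sum in Equation
\eqref{eq:lower} is $\bigO(N/m)$.

The sum of $1/c$ over the above values of $c$ is $\gg\LL\,\varphi(a)/a$. For
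every $q\in\NN$, factoring out of $n$ the primes dividing $q$ gives
\[
\sum_{n\le N^{1/20},\;(n,q)=1}\frac{\varphi(n)}{n^2}\ge
\frac{\varphi(q)}q\sum_{n\le N^{1/20}}\frac{\varphi(n)}{n^2}\gg
\frac{\varphi(q)}q\,\LL\,.
\]
Applying this first to the sum over $a$ with $q=e$, then to the sum over $e$
with $q=m$, we obtain $\sum_{a,c,e}1/(ace)\gg\LL^3\varphi(m)/m$. The lower
bound follows from Equation \eqref{eq:lower}. \cqfd

\noindent{\bf Proof of Corollary \ref{coro:schinzel}. } Let $c_2$ be the
constant of Theorem \ref{theo:unif} for $B=4$, let $c=(3c_2)^{-1/3}$ and let
$N=\exp(c\,m^{1/3})$. For $m$ large enough, we have $m\le(\ln N)^4$. The number
of primes $p\le N$ with $\N_m(p)>0$ is hence at most
\[
c_2\,\frac{N(\ln N)^2}m=\frac N{3\ln N}\,,
\]
and the result follows from the prime number theorem. \cqfd

\end{document}
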